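\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\C{{\mathcal{C}}}
\def\F{{\mathcal{F}}}
\def\G{{\mathcal{G}}}
\def\cH{{\mathcal{H}}}
\def\I{{\mathcal{I}}}
\def\K{{\mathcal{K}}}
\def\N{{\mathcal{N}}}
\def\cO{{\mathcal{O}}}
\def\Q{{\mathcal{Q}}}
\def\T{{\mathcal{T}}}
\def\V{{\mathcal{V}}}
\def\W{{\mathcal{W}}}
\def\m{{\mathfrak{m}}}
\def\FB{{\mathrm{FB}}}
\def\Bl{{\mathrm{Bl}}}
\def\id{{\mathrm{id}}}
\def\Im{\operatorname{Im}}
\def\Ker{\operatorname{Ker}}
\def\Coker{\operatorname{Coker}}
\def\rank{\operatorname{rank}}
\def\Spec{\operatorname{Spec}}
\def\Pic{\operatorname{Pic}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\title{F-blowups of non-rational surface singularities}
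\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the structure theorems for F-blowups of simple elliptic
singularities to exceptional curves of any genus. For an arbitrary normal
surface singularity, we prove that every exceptional curve which is
non-rational or lies on a cycle of the dual graph appears on all high
F-blowups. As a consequence we classify the log canonical surface
singularities whose F-blowup sequence is bounded.
\end{abstract}

\maketitle

\section{Introduction}

To a variety $X$ of characteristic $p>0$, Yasuda \cite{Y1} attached a
sequence of birational models $\FB_e(X)$, the F-blowups. The $e$-th one is
the smallest modification on which $F^e_*\cO_X$ becomes locally free modulo
torsion. The basic problems are to find which divisors appear on these
models, whether the models are normal, and whether the sequence is
\emph{bounded}, that is, dominated by one modification of $X$ \cite{Y2}.
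For toric varieties the first problem is studied in \cite{CDY,CKY}.

In dimension two, an F-regular singularity has its minimal resolution
$\widetilde X$ as the $e$-th F-blowup for large $e$ \cite{H1}. Hara, Sawada
and Yasuda \cite{HSY} showed that $\widetilde X$ dominates all F-blowups of
a rational singularity. For a simple elliptic singularity with exceptional
curve $E$, they described the normalized F-blowups when $-E^2$ is $1$ or is
not a power of $p$. They asked whether the F-blowups of a cone over any
smooth curve equal $\widetilde X$ once $-E^2$ is large. Hara \cite{H2} went
on to determine the structure in the simple elliptic case; in particular,
all the F-blowups equal $\widetilde X$ exactly when $-E^2$ is not a power of
$p$. We know of no comparable result for other non-rational surface
singularities.

This paper goes beyond the simple elliptic case in two directions. The
first imposes no condition on the normal surface singularity. We prove that
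\emph{every exceptional curve which has positive genus or lies on a cycle
of the dual graph appears on $\FB_e(X)$ for all $e\gg0$}
(Theorem \ref{main}). This applies to non-minimal resolutions as well, so a
cycle in the dual graph always makes the F-blowup sequence unbounded.
It follows that \emph{a log canonical surface singularity has an unbounded
F-blowup sequence if and only if it is a cusp, or is simple elliptic with
$-E^2=p^s$ for some $s\ge0$} (Corollary \ref{lc}). No grading is available
here, and we do not decompose $F^e_*\cO_X$. Instead we take a limit of the
Frobenius pullbacks of vector bundles on the punctured spectrum and apply
the Jordan--H\"older theorem to it.

The second direction is an exact description when the exceptional set of
$\widetilde X$ is one smooth curve $E$, of any genus $g\ge1$. Put $d=-E^2$
and $q=p^e$. If $(d-1)(q-1)\ge2g$, then \emph{$\FB_e(X)$ itself is the blowup
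of $\widetilde X$ at a product of ideals of the form $(t,u^a)$}, where $t=0$
defines $E$. In particular it is normal, with only singularities of type
$A$ (Theorem \ref{structure}). For $d=1$ and $q\ge2g+3$ the same holds if
$p>2g-2$, and it holds after normalization for all $p$. For cones with
$(d-1)(q-1)\ge2g$, we deduce that $\FB_e(X)=\widetilde X$ for \emph{every}
polarization of degree $d$ if and only if $d$ divides none of
$q,q+1,\dots,q+2g-2$, and for a \emph{general} one if and only if $d$ does
not divide $q+g-1$ (Theorem \ref{cone}). So in each genus the answer to the
question of \cite{HSY} is negative for infinitely many degrees $d$, and
positive for a set of degrees of density one. This part develops the method
of \cite[Section 4]{HSY}, and for $g=1$ its results are those of
\cite{HSY,H2}.

One would like to read off boundedness from the weighted dual graph for all
normal surface singularities. Example \ref{special} shows that this is
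impossible. Example \ref{small} shows that neither Theorem \ref{main} nor
Theorem \ref{structure} extends to all $e\ge1$.

\section{Preliminaries}

Let $k$ be an algebraically closed field of characteristic $p>0$, and write
$q=p^e$. As F-blowups commute with completion, we take a normal surface
singularity to be $X=\Spec R$, where $(R,\m)$ is a two-dimensional complete
normal local $k$-algebra with residue field $k$. We put $U=X\setminus\{\m\}$.

\subsection{F-blowups and resolutions}\label{basic}

We refer to \cite{Y1} and \cite[Section 2]{HSY} for the following facts.
The pullback of a sheaf modulo torsion is denoted by $f^\star$. The scheme
$\FB_e(X)$ is the closure of $U$ in the Grassmannian of rank $q^2$ locally
free quotients of $F^e_*R$. If $f\colon Y\to X$ is a resolution, then
\[
\A_e:=f^\star F^e_*R
\]
is the $\cO_Y$-submodule of $F^e_*\cO_Y$ generated by $R$. It is locally free
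outside a finite set. At a closed point $P$ where $\A_e$ is free, the map
$Y\dashrightarrow\FB_e(X)$ is defined, and it sends $P$ to the point of the
Grassmannian given by the subspace
\[
I_e(P)=\{s\in R\mid s\in\m_P\A_{e,P}\}
\]
of codimension $q^2$. The closure of the graph of this map in
$Y\times_X\FB_e(X)$ is the blowup of $Y$ at the fractional ideal
$(\bigwedge^{q^2}\A_e)/\mathrm{torsion}$.

An exceptional curve on $Y$ \emph{appears on} $\FB_e(X)$ if this map does
not contract it. This depends only on the valuation of the curve. If the
F-blowup sequence is bounded, only finitely many such valuations appear as
$e$ varies.

Let $K\supset k$ be algebraically closed and let $R'=R\widehat\otimes_kK$.
Then $R'$ is flat over $R$, and $Y\times_X\Spec R'$ is regular with ring of
global functions $R'$. Hence $R'$ is normal. Since
$F^e_*R'=F^e_*R\otimes_RR'$, the F-blowups commute with this base change.

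\subsection{A uniform property of reflexive modules}

By a theorem of Yoshino, a complete Cohen--Macaulay isolated singularity
with perfect coefficient field has a system of parameters that annihilates
$\mathrm{Ext}^1(M,N)$ for all maximal Cohen--Macaulay $M$ and all finitely
generated $N$; see \cite[Chapter 6]{Yo} and \cite[Chapter 15]{LW}. Taking for
$N$ a syzygy of $M$, we obtain the following.

\begin{prp}\label{uniform}
There is an $\m$-primary ideal $\mathfrak a\subset R$ such that, for every
$c\in\mathfrak a$ and every finitely generated reflexive $R$-module $M$, the
map $c\cdot\id_M$ factors through a finite free module.
\end{prp}

Langer \cite[Section 1.5]{La} also uses such elements to control Frobenius
pullbacks. For a vector bundle $\V$ on $U$, consider the reflexive modules
\[
\Gamma_e(\V)=H^0(U,F^{e*}\V).
\]
If $v_1,\dots,v_N$ generate $\Gamma_e(\V)$ and $c\in\mathfrak a$, then
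\begin{equation}\label{factor}
c\cdot\id_{F^{e*}\V}=\sum_{i=1}^Nv_i\otimes\lambda_i
\quad\text{for some }\lambda_i\in\Gamma_e(\V^\vee).
\end{equation}
Apply $\bigwedge^r$, $\otimes$ and $F^*$ to these factorizations. We find
that the cokernels of
\begin{equation}\label{coker}
\begin{gathered}
{\textstyle\bigwedge^r}\Gamma_e(\V)\to\Gamma_e({\textstyle\bigwedge^r}\V),
\qquad
\Gamma_e(\V)\otimes\Gamma_e(\W)\to\Gamma_e(\V\otimes\W),\\
F^*\Gamma_e(\V)\to\Gamma_{e+1}(\V)
\end{gathered}
\end{equation}
are killed by $c^r$, $c^2$ and $c^p$ respectively, for every $e$.

\subsection{A limit of Frobenius pullbacks}\label{limit}

Fix an infinite set $S$ of positive integers and a non-principal ultrafilter
on it. ``Almost all $e$'' will mean all $e$ in some member of the ultrafilter.
For reflexive $R$-modules $M_e$ $(e\in S)$ of a fixed rank, with ultraproduct
$M_\natural$, put
\[
\lim M_e=M_\natural\Big/\bigcap_n\m^nM_\natural .
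\]
This is the cataproduct of Schoutens \cite{S}.

Let $K$ be the ultrapower of $k$, and let $A=k[[x,y]]\subset R$ be a Noether
normalization. The same construction applied to $A$ gives $A'=K[[x,y]]$, as
one sees coefficient by coefficient. Thus
$R':=\lim R=R\otimes_AA'=R\widehat\otimes_kK$. The $M_e$ are free over $A$ of
a fixed rank. In particular their numbers of generators are bounded, and
$\lim M_e$ is free over $A'$ of that rank. So $\lim M_e$ is a reflexive
$R'$-module of the same rank as the $M_e$.

Let $U'$ be the punctured spectrum of $R'$. For a vector bundle $\V$ on $U$,
let $\Psi\V$ be the vector bundle on $U'$ associated with
$\lim\Gamma_e(\V)$. Then $\Psi$ is an additive functor that preserves ranks.

\begin{prp}\label{psi}
The functor $\Psi$ has the following properties.
\begin{enumerate}
\item[(i)] $\Psi(c\cdot\id_\V)=0$ for $c\in\m$.
\item[(ii)] If a short exact sequence of vector bundles stays exact under
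$\Gamma_e$ for all $e\in S$, then it stays exact under $\Psi$.
\item[(iii)] If $\det\Psi\V\cong\det\Psi\W$, then
$(\det\V)^q\cong(\det\W)^q$ for some $q=p^e$.
\item[(iv)] For every homomorphism $\phi\colon\V\to\W$, the map $\Psi\phi$
has the same rank at all points of $U'$.
\end{enumerate}
\end{prp}

\begin{proof}
(i) holds because $F^{e*}(c\cdot\id)=c^q\cdot\id$. (ii) holds because short
exact sequences of reflexive modules split over $A$.

(iii) The first two maps in \eqref{coker} induce maps
$\det\Psi\V\to\Psi\det\V$ and $\Psi\V\otimes\Psi\W\to\Psi(\V\otimes\W)$. Since
the numbers of generators are bounded, the cokernels are still killed by a
power of each $c\in\mathfrak a$. So these maps are surjective on $U'$, and
they are isomorphisms by rank. Hence $\Psi\mathcal L$ is trivial for
$\mathcal L=\det\V\otimes(\det\W)^{-1}$, that is,
$\lim\Gamma_e(\mathcal L)\cong R'$. Reducing modulo $\m$, we see that
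$\Gamma_e(\mathcal L)$ is cyclic, hence free, for almost all $e$.

(iv) Fix $j\ge1$. Let $J_e\subset R$ be the ideal generated by the
determinants
\[
\det\bigl(\lambda_\mu(F^{e*}\phi\,(v_\nu))\bigr)_{1\le\mu,\nu\le j},
\qquad v_\nu\in\Gamma_e(\V),\ \lambda_\mu\in\Gamma_e(\W^\vee),
\]
and let $J\subset R'$ be the image of $\prod_{e\in S}J_e$. Since the numbers
of generators are bounded, $J$ is generated by the analogous determinants of
$\Psi\phi$ formed from $\lim\Gamma_e(\V)$ and $\lim\Gamma_e(\W^\vee)$. Passing
to the limit in \eqref{factor} for $\W$ shows that $\lim\Gamma_e(\W^\vee)$
generates $(\Psi\W)^\vee$. So $J$ cuts out on $U'$ the locus where $\Psi\phi$
has rank less than $j$. It suffices to show that $J$ is zero or contains a
power of $\m$.

The third map in \eqref{coker} gives $c^{2jp}J_{e+1}\subset J_e^{[p]}$ for
$0\ne c\in\mathfrak a$. Let $w$ be a discrete valuation of the fraction field
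of $R$ that is non-negative on $R$. As $4j(p-1)\ge2jp$, we get
\[
w(J_{e+1})-4j\,w(c)\ge p\,\bigl(w(J_e)-4j\,w(c)\bigr).
\]
Suppose that $w(J_e)>4j\,w(c)$ for some $w$, $c$ and $e$. Then
$w(J_e)\to\infty$. The ideals $\{r\in R\mid w(r)\ge l\}$ have zero
intersection and $R$ is complete. By Chevalley's lemma, each $\m^n$ therefore
contains $J_e$ for $e\gg0$, and $J=0$.

Otherwise $c^{4j}$ is integral over $J_e$ for all $c\in\mathfrak a$ and all
$e$. Take a system of parameters $c_1,c_2\in\mathfrak a$, and let $n$ be the
multiplicity of $(c_1^{4j},c_2^{4j})$. Each $J_e$ is the unit ideal or is
$\m$-primary of multiplicity at most $n$. As $R$ is Cohen--Macaulay, $J_e$ has
colength at most $n$. Hence $\m^n\subset J_e$ for all $e$, and
$\m^n\subset J$.
\end{proof}

\subsection{Composition factors}

Call a subsheaf of $\Psi\V$ \emph{admissible} if it has the form
$\Psi\alpha(\Ker\Psi\beta)$ for homomorphisms $\alpha\colon\W\to\V$ and
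$\beta\colon\W\to\W'$ of vector bundles on $U$.

\begin{lmm}\label{JH}
Admissible subsheaves are subbundles. If $\G'\subset\G$ are admissible, the
successive quotients of a maximal chain of admissible subbundles from $\G'$
to $\G$ are unique up to order and isomorphism. We call them the
\emph{factors} of $\G/\G'$. If some $\Psi\phi$ induces a surjection
$\G/\G'\to\cH/\cH'$ between two such quotients, then every factor of
$\cH/\cH'$ is a factor of $\G/\G'$. If it induces an isomorphism, the factors
are the same.
\end{lmm}

\begin{proof}
By Proposition \ref{psi}(iv), $\Ker\Psi\beta$ is a subbundle. On each of its
fibers, $\Psi\alpha$ has rank $\rank\Psi(\alpha,\beta)-\rank\Psi\beta$, which
is constant. This proves the first assertion.

Sums of admissible subsheaves, and their images under any $\Psi\phi$, are
clearly admissible. The inverse image of $\Psi\alpha(\Ker\Psi\beta)$ under
$\Psi\phi$ is the first projection of $\Ker\Psi\gamma$, where
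$\gamma(v,w)=(\phi v-\alpha w,\beta w)$, so it is admissible. An intersection
is the inverse image of a direct sum under a diagonal map, so it is admissible
too. Thus the admissible subbundles of $\Psi\V$ form a sublattice of finite
length in the lattice of subsheaves. The Zassenhaus lemma then gives the
uniqueness, as in the usual Jordan--H\"older theorem.

Finally, a surjection as in the statement identifies the admissible
subbundles between $\cH'$ and $\cH$ with those between
$\G\cap(\Psi\phi)^{-1}\cH'$ and $\G$, and it preserves the quotients.
\end{proof}

\section{F-blowups of arbitrary normal surface singularities}

In this section $f\colon Y\to X$ is any resolution whose reduced exceptional
divisor $Z$ has simple normal crossings. The dual graph has a vertex for each
component of $Z$ and an edge for each node. We fix a component $E$, and write
$E^\circ$ for the set of its closed points that are smooth on $Z$.

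For $P\in E^\circ$ choose a prime divisor $D_P$ on $Y$ that meets $Z$ only at
$P$, transversally; this is possible since $R$ is complete. Then
$D_P=\Spec k[[t]]$ is finite over $X$, and $D_P\cap U$ is a closed point of
$U$ with residue field $k((t))$. Define $n$ by $\m k[[t]]=(t^n)$. The elements
$1,t,\dots,t^{n-1}$ generate $k[[t]]$ over $R$, so $t$ is a root of a
polynomial
\[
h(T)=T^n+c_{n-1}T^{n-1}+\dots+c_0,\qquad c_i\in\m.
\]
Regard $k((t))$ as a skyscraper sheaf on $U$, and consider the kernel of
$\cO_U[T]\to k((t))$, $T\mapsto t$. Let $\K_P$ and $\N_P$ be its subsheaves of
polynomials of degree $<n$ and $\le n$, respectively. They are vector bundles
of ranks $n$ and $n+1$, and
\[
\det\K_P\cong\cO_U(-D_P).
\]
Such bundles are familiar from the McKay correspondence \cite{AV,FR}. We have
an exact sequence
\[
0\to\K_P\xrightarrow{\ \iota\ }\N_P\xrightarrow{\ \epsilon\ }\cO_U\to0,
\]
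where $\iota$ is multiplication by $T$ and $\epsilon$ is the constant term.

\begin{lmm}\label{ideal}
If $\A_e$ is free at $P$, then the image of
$\Gamma_e(\epsilon)\colon\Gamma_e(\N_P)\to R$ is $I_e(P)$.
\end{lmm}

\begin{proof}
Put $M=F^e_*R$, which is locally free on $U$. By the projection formula,
$\Gamma_e(\N_P)$ is the set of $(m_0,\dots,m_n)\in M^{n+1}$ such that
$\sum m_j\otimes t^j=0$ in $M\otimes_Rk((t))$. The map $\Gamma_e(\epsilon)$
takes the entry $m_0$. Since $\A_e|_{D_P}$ is free, it equals the image
$\overline M$ of $M\otimes_Rk[[t]]$ in $M\otimes_Rk((t))$. So $m_0\in I_e(P)$
if and only if $m_0\otimes1$ lies in $t\overline M=\sum_{j=1}^nM\otimes t^j$.
\end{proof}

\begin{prp}\label{torsion}
Suppose that $k$ is uncountable and that $E$ fails to appear on $\FB_e(X)$
for infinitely many $e$. Then there is an uncountable set
$\Sigma\subset E^\circ$ such that $\cO_Z(P-P')$ is torsion in $\Pic Z$ for all
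$P,P'\in\Sigma$.
\end{prp}

\begin{proof}
Let $S$ be the set of these $e$, and form $\Psi$ as in Section \ref{limit}.
Choose an uncountable set $\Sigma\subset E^\circ$ of points at which all
$\A_e$ are free and on which $n$ is constant. For $e\in S$, the subspace
$I_e(P)$ does not depend on $P\in\Sigma$.

Fix $P_0\in\Sigma$. For $P\in\Sigma$ let $\W$ be the fiber product of $\N_P$
and $\N_{P_0}$ over $\cO_U$. It fits into exact sequences
\[
0\to\K_{P_0}\to\W\to\N_P\to0,\qquad 0\to\K_P\to\W\to\N_{P_0}\to0.
\]
The module $\Gamma_e(\W)$ is the fiber product of $\Gamma_e(\N_P)$ and
$\Gamma_e(\N_{P_0})$ over $R$. For $e\in S$ these two modules have the same
image in $R$, by Lemma \ref{ideal}. Hence both sequences stay exact under
$\Gamma_e$, and so under $\Psi$. Put $\C_P=\Psi\N_P/\Im\Psi\iota$. The two
projections induce isomorphisms
\[
\C_P\xleftarrow{\ \sim\ }\Psi\W/(\Psi\K_P+\Psi\K_{P_0})
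\xrightarrow{\ \sim\ }\C_{P_0}.
\]
By Lemma \ref{JH}, $\C_P$ and $\C_{P_0}$ have the same factors.

Let $\rho\colon\N_P\to\K_P$ be the remainder modulo $h$. It is a split
surjection. The endomorphism $\theta=\rho\iota$ of $\K_P$ is multiplication
by $T$ modulo $h$, so $h(\theta)=0$. By Proposition \ref{psi}(i),
$(\Psi\theta)^n=0$. For each $j$, the map $\Psi(\theta^j\rho)$ induces a
surjection
\[
\C_P\to\Im(\Psi\theta)^j/\Im(\Psi\theta)^{j+1}.
\]
Thus every factor of $\Psi\K_P$ is a factor of the fixed quotient $\C_{P_0}$.
As $\Psi\K_P$ has rank $n$, its determinant takes only finitely many values
in $\Pic U'$.

Shrink $\Sigma$ to an uncountable set on which this determinant is constant,
and let $P,P'\in\Sigma$. By Proposition \ref{psi}(iii), some $q(D_P-D_{P'})$
is principal on $U$. So it is linearly equivalent on $Y$ to a divisor
supported on $Z$. That divisor has degree zero on each component of $Z$, and
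it vanishes by negative definiteness. Hence $\cO_Z(P-P')^q$ is trivial.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a normal surface singularity, and let $E$ be an exceptional curve
on a resolution with simple normal crossing exceptional divisor. If $E$ has
positive genus or lies on a cycle of the dual graph, then $E$ appears on
$\FB_e(X)$ for all $e\gg0$.
\end{thm}

\begin{proof}
By Section \ref{basic} we may assume that $k$ is uncountable. We claim that
$P\mapsto\cO_Z(P)$ is injective on $E^\circ$. If not, there is a rational
function on $Z$, invertible at the nodes, with divisor $P-P'\ne0$. It maps $E$
isomorphically onto $\mathbb P^1$ and is constant on every other component.
Then $E$ has genus zero, so it lies on a cycle. Going around the cycle, we
find two distinct points of $E$ at which the function has the same value.
This contradiction proves the claim.

Since $Z$ is nodal, $\Pic^0Z$ is an extension of an abelian variety by a
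torus, and it has only countably many torsion points. Hence no set $\Sigma$
as in Proposition \ref{torsion} exists.
\end{proof}

\begin{crl}\label{cycle}
Let $X$ be a normal surface singularity.
\begin{enumerate}
\item If the dual graph contains a cycle, then the number of exceptional
curves on the normalization of $\FB_e(X)$ tends to infinity with $e$. In
particular, the F-blowup sequence is unbounded.
\item For $e\gg0$, every singular point of the normalization of $\FB_e(X)$
is resolved by a tree of smooth rational curves.
\end{enumerate}
\end{crl}

\begin{proof}
(1) Blowing up nodes makes the cycle as long as we please, and
Theorem \ref{main} applies to each of its curves.

(2) Take $e$ so large that Theorem \ref{main} holds for all the relevant
components of $Z$. Let $Y'\to Y$ be a sequence of point blowups such that $Y'$
dominates $\FB_e(X)$. The new curves are rational, and each cycle of $Y'$
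subdivides a cycle of $Y$. So no non-rational curve and no whole cycle of $Y'$
is contracted.
\end{proof}

The condition on $E$ in Theorem \ref{main} cannot be dropped, even on the
minimal resolution; see \cite[Proposition 3.6]{HSY}.

\section{F-blowups of singularities with a smooth exceptional curve}

From now on, except in Corollary \ref{lc}, the exceptional set of the minimal
resolution $f\colon\widetilde X\to X$ is a smooth curve $E$ of genus $g\ge1$.
Put $L=\cO_{\widetilde X}(-E)|_E$ and $d=\deg L=-E^2$. We write $\A=\A_e$ and
\[
\F_n=F^e_*\cO_{\widetilde X}(-nE),\qquad
R_n=H^0(\widetilde X,\cO_{\widetilde X}(-nE)).
\]
The $\F_n$ are locally free, $\F_n(-E)=\F_{n+q}$, and
$\F_n/\F_{n+1}=F^e_*L^n$. Consider the evaluation maps
\[
\alpha_n\colon H^0(E,F^e_*L^n)\otimes\cO_E\to F^e_*L^n.
\]
The fiber of $\alpha_n$ at $P$ is the restriction $H^0(L^n)\to L^n|_{qP}$.
Its kernel is $H^0(L^n(-qP))$, and it is surjective if $H^1(L^n(-qP))=0$.

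If $(n+1)d\ge2g-1$, then $H^1(\cO_{\widetilde X}(-(n+1)E))=0$ by the theorem
on formal functions. In that case the inclusion $R_n/R_{n+1}\subset H^0(L^n)$
is an equality. Together with Nakayama's lemma, this shows that
\begin{equation}\label{gg}
\text{if $nd\ge q+2g-1$, then $R_n$ generates $\F_n$, and so $\F_n\subset\A$.}
\end{equation}

\subsection{The structure theorem}

In this subsection we assume that
\begin{equation}\label{H}
(d-1)(q-1)\ge2g,\qquad\text{or}\qquad d=1\ \text{ and }\ q\ge2g+3.
\end{equation}
In the first case \eqref{gg} applies to all $n\ge q-1$. At a point $P\in E$,
we let $t,u$ be local parameters of $\widetilde X$ with $E=\{t=0\}$. Put
$m=\lceil q/d\rceil$ and $\B=\A+\F_m$.

\begin{lmm}\label{local}
The sheaf $\B$ is locally free, and $\B(-E)\subset\A$. For $0\le n<m$,
\[
(\A+\F_n)/(\A+\F_{n+1})=F^e_*L^n\big/\bigl((R_n/R_{n+1})\otimes\cO_E\bigr)
\]
is a vector bundle on $E$.
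\end{lmm}

\begin{proof}
As $m\le q$, the sheaf $\F_0/\F_m$ is a vector bundle on $E$. The map
$(R/R_m)\otimes\cO_E\to\F_0/\F_m$ has image $\B/\F_m$ and respects the
filtrations. Its graded pieces are restrictions of the $\alpha_n$ with $nd<q$,
so they are injective on every fiber. This gives the last assertion. It also
shows that $\F_0/\B$ is a vector bundle on the divisor $E$, whence $\B$ is
locally free. Finally, $qd\ge2g-1$ by \eqref{H}, so \eqref{gg} gives
$\F_m(-E)=\F_{m+q}\subset\A$.
\end{proof}

Thus $\B/\A$ is a coherent sheaf on $E$. Let $\T_e$ be its torsion subsheaf.
Define an ideal sheaf $\I_e\subset\cO_{\widetilde X}$ by
\[
\I_{e,P}=\prod_i(t,u^{a_i}),\qquad\text{where}\quad
\T_{e,P}\cong\bigoplus_i\cO_{E,P}/(u^{a_i}),\quad a_i\ge1.
\]
Let $\sigma\colon Y_e=\Bl_{\I_e}(\widetilde X)\to\widetilde X$ be its blowup.

\begin{lmm}\label{graph}
We have $\T_e=\A^{\vee\vee}/\A$, and $Y_e$ is the closure of the graph of
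$\widetilde X\dashrightarrow\FB_e(X)$. The surface $Y_e$ is normal. If
$b_1<\dots<b_l$ are the distinct values of the $a_i$ at $P$ and $b_0=0$, then
$\sigma^{-1}(P)$ is a chain of $l$ rational curves, and the singularities of
$Y_e$ on it are of types $A_{b_i-b_{i-1}-1}$, $1\le i\le l$.
\end{lmm}

\begin{proof}
Apply the elementary divisor theorem to $\A_P/t\B_P\subset\B_P/t\B_P$ and lift
the resulting basis to $\B_P$. This expresses $\A_P$ as a direct sum of the
ideals $(t,u^{a_i})$ and of copies of $(1)$ and $(t)$. The first sentence
follows by Section \ref{basic}. Over $\cO=\cO_{\widetilde X,P}$, the blowup is
covered by the spectra of $\cO[t/u^{b_l}]$ and of
$\cO[t/u^{b_{i-1}},u^{b_i}/t]$ for $1\le i\le l$. The first chart is regular,
and the others have the equations $yz=u^{b_i-b_{i-1}}$.
\end{proof}

It remains to study the projection $\psi\colon Y_e\to\FB_e(X)$. Say that a
closed subscheme $\zeta\subset\widetilde X$ of length two is \emph{detected}
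if there are a point $P\in\zeta$ and an element $s\in R\cap\m_P\A_P$ whose
image in $\B|_\zeta$ is non-zero. It is enough that the image in
$\F_0|_\zeta$ be non-zero.

\begin{lmm}\label{detect}
If $d\ge2$ or $p>2g-2$, every $\zeta$ is detected. In any case, a general
pair of points of $E$ is detected.
\end{lmm}

\begin{proof}
A dot will denote the module structure of $\F_0$, so that $t\cdot b=t^qb$.

\emph{Case 1: $\zeta\not\subset E$.} Then $\cO_\zeta=k[t]/(t^2)$ is supported
at one point $P$. There is $b\in R_{q-1}$ with non-zero image in
$L^{q-1}|_{qP}$. For $d\ge2$ this follows from \eqref{gg}. For $d=1$ it holds
because $R_{q-1}/R_q=H^0(L^{q-1})\ne0$ injects into $L^{q-1}|_{qP}$. Thus
$b\notin(t^q,u^q)=\m_P\F_0$. By \eqref{gg} there is $s\in R_{2q-1}$ with
\[
s-t\cdot b\in\m_P\F_{2q-1}\subset\m_P\A\cap\m_P^2\F_0.
\]
Then $s\in\m_P\A$, and $s=t\cdot b\ne0$ in $\F_0|_\zeta$.

\emph{Case 2: $\zeta$ is a divisor $P+P'$ on $E$, possibly with $P=P'$, and
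$d\ge2$.} The line bundle $N=L^{q-1}(-qP)$ has degree at least $2g-1$. So
$h^1(N)=0$ and, since $g\ge1$, $h^1(N(-2P'))\le1$. Hence
$h^0(N(-qP'))<h^0(N)$. This gives a section of $L^{q-1}$ that vanishes on $qP$
but not on $q\zeta$. Lift it to $s\in R_{q-1}$. At $P$ we have
$s\in\m_P\F_{q-1}+\F_q$. By \eqref{gg} we can subtract an element of $R_q$ so
that $s\in\m_P\F_{q-1}\subset\m_P\A$. Since $F^e_*L^{q-1}$ is a subbundle of
$\F_0|_E$, the image of $s$ in $\F_0|_\zeta$ is non-zero.

\emph{Case 3: $\zeta=P+P'$ as before, and $d=1$.} Suppose that $\zeta$ is not
detected. Put $i=2g+1$ and $\cH=\Coker\alpha_i$. Here $m=q$, and by
Lemma \ref{local} the filtration
\[
\B\supset\F_q=(\A+\F_0)(-E)\supset(\A+\F_1)(-E)\supset\dots\supset
(\A+\F_q)(-E)=\B(-E)
\]
has vector bundles on $E$ as its quotients. The quotient of $(\A+\F_i)(-E)$
by the next term is $\cH\otimes L$.

Let $W\subset H^0(L^{q+i})=H^0(F^e_*L^i\otimes L)$ be the space of sections
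whose image in $\cH\otimes L$ vanishes at $P$. Since
$h^0(L^{q+i})=q+h^0(L^i)$ and $\rank\cH=q-h^0(L^i)$, we have
$\dim W\ge2h^0(L^i)$. Lift an element of $W$ to $s\in R_{q+i}$. For some
$b\in R_i$ we have $s-t\cdot b\in\m_P\F_{q+i}+\F_{q+i+1}$ at $P$. By
\eqref{gg} we can subtract an element of $R_{q+i+1}$ so that $s\in\m_P\A$.
Then $s$ vanishes in $\B|_\zeta$, and hence in $(\cH\otimes L)|_\zeta$.
Restriction therefore gives a map
\[
W\to H^0(F^e_*L^i)\otimes H^0(L|_\zeta)\subset H^0(L^{q+i}|_{q\zeta}).
\]
It is injective because $\deg L^{q+i}(-q\zeta)<0$. By dimension it maps onto
the tensor product. So $b\lambda^q$ extends to a global section of $L^{q+i}$,
for all $b\in H^0(L^i)$ and $\lambda\in H^0(L|_\zeta)$.

Put $N=L^{-1}(\zeta)$, of degree one, and let $\eta\in H^1(N^{-1})$ be the
coboundary of $\lambda$. We have shown that $F^e(\eta)\in H^1(N^{-q})$ is
killed by every $b\in H^0(L^i)$. By \cite[Theorem 6]{M}, multiplication of
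sections is surjective for two line bundles of degrees at least $2g+1$ and
$2g$. As $q-3\ge2g$, this applies to
\[
H^0(L^i)\otimes H^0(\omega_E\otimes N^q\otimes L^{-i})
\to H^0(\omega_E\otimes N^q).
\]
By Serre duality, $F^e(\eta)=0$. In other words, $\lambda^q$ extends to a
section of $L^q$.

If $P\ne P'$, take $\lambda$ non-zero at $P$ and zero at $P'$. We get
$L^q\cong\cO_E(qP')$, which holds for only finitely many $P'$. This proves
the second assertion.

If $p>2g-2$, we argue as in \cite{T}. Since
$F_*\cO_E/\cO_E\subset F_*\omega_E$ and $H^0(\omega_E\otimes N^{-pr})=0$ for
$r\ge1$, Frobenius is injective on each $H^1(N^{-r})$. Thus $\eta=0$ for all
$\lambda$, and $h^0(L)\ge2$. This is impossible for $d=1$ and $g\ge1$.
\end{proof}

\begin{thm}\label{structure}
Let $X$ be a normal surface singularity whose minimal resolution has a smooth
exceptional curve $E$ of genus $g\ge1$, and assume \eqref{H}. If $-E^2\ge2$ or
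$p>2g-2$, then
\[
\FB_e(X)\cong\Bl_{\I_e}(\widetilde X).
\]
In particular $\FB_e(X)$ is normal, dominates $\widetilde X$, and has only
singularities of type $A$. In the remaining case, $\Bl_{\I_e}(\widetilde X)$
is the normalization of $\FB_e(X)$.
\end{thm}

\begin{proof}
Let $\xi$ be a subscheme of length two in a closed fiber of $\psi$. Since
$Y_e\subset\widetilde X\times_X\FB_e(X)$, the map $\sigma$ carries $\xi$
isomorphically onto a subscheme $\zeta\subset\widetilde X$. We claim that
$\zeta$ is not detected. The locally free quotient $\sigma^\star\A$ of the
pullback of $F^e_*R$ comes from $\FB_e(X)$. So an element $s\in R$ that
vanishes in $\sigma^\star\A$ at one point of $\xi$ vanishes on all of $\xi$.
This applies when $s\in\m_P\A_P$ with $P\in\zeta$. The map
$\sigma^\star\A\to\sigma^*\B$ then shows that $s$ vanishes in $\B|_\zeta$, as
claimed.

If $d\ge2$ or $p>2g-2$, Lemma \ref{detect} shows that the closed fibers of
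$\psi$ are reduced points. Being proper and birational, $\psi$ is then an
isomorphism. In the remaining case, the lemma shows that $\psi$ does not
contract the strict transform of $E$. It contracts no $\sigma$-exceptional
curve either, because $Y_e$ is the closure of the graph. So $\psi$ is finite
and birational, and $Y_e$ is normal.
\end{proof}

\subsection{Cones}

Now let $X$ be the cone over $(E,L)$, so that $R$ is the completion of
$\bigoplus_nH^0(E,L^n)$. The sheaves above come from graded sheaves. The
part of $\F_0$ of degree $n$ is $F^e_*L^n$, and that of $\A$ is
$\sum_{l\ge0}L^l\otimes\Im\alpha_{n-lq}$, where $\alpha_n=0$ for $n<0$. Under
\eqref{H} we therefore have
\begin{equation}\label{formula}
\B/\A=\bigoplus_{q\le nd\le q+2g-2}\Q_n,\qquad
\Q_n=F^e_*L^n/(\Im\alpha_n+L\otimes\Im\alpha_{n-q}).
\end{equation}
This computes $\I_e$ from $(E,L)$. If $d\ge2$, every $n$ in this sum is less
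than $q$, so that $\Q_n=\Coker\alpha_n$.

\begin{thm}\label{cone}
Fix $E$, $d$ and $q=p^e$ with $(d-1)(q-1)\ge2g$, and let $X$ be the cone over
$(E,L)$, where $L\in\Pic^dE$.
\begin{enumerate}
\item $\FB_e(X)\cong\widetilde X$ if and only if $h^0(L^n(-qP))$ is
independent of $P\in E$ for each $n$ with $q\le nd\le q+2g-2$.
\item This holds for every $L$ if and only if $d$ divides none of
$q,q+1,\dots,q+2g-2$.
\item It holds for general $L$ if and only if $d$ does not divide $q+g-1$.
If $d$ divides $q+g-1$, then $\T_e$ has length $qg$ for general $L$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The fiber of $\Q_n$ at $P$ has dimension $q-h^0(L^n)+h^0(L^n(-qP))$. So
the condition says that $\T_e=0$, and Theorem \ref{structure} applies.

(2) If $d$ divides none of these integers, the condition is empty. Suppose
that $nd=q+j$ with $0\le j\le2g-2$. Let $V_j\subset\Pic^jE$ be the locus where
$h^0$ and $h^1$ are both non-zero. For $j\le g-1$ it is the locus of effective
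classes, and in general $V_j=\omega_E-V_{2g-2-j}$. It is irreducible of
dimension $\min(j,2g-2-j)$. No non-zero translation preserves $V_j$, for it
would preserve the theta divisor $V_{g-1}$, which is a principal
polarization. Choose $P,P'$ with $qP\not\sim qP'$. Then choose $M\in V_j$ with
$M(qP-qP')\notin V_j$, and $L$ with $L^n\cong M(qP)$. We get
$h^0(L^n(-qP))\ne h^0(L^n(-qP'))$.

(3) Let $nd=q+j$ as above. If $j\ne g-1$, the bundles $M(qP)$ with $M\in V_j$
and $P\in E$ form a set of dimension less than $g$. For general $L$ it does
not contain $L^n$, and then $\Q_n$ is locally free. If $j=g-1$ and $L$ is
general, then $L^n(-qP)\notin V_{g-1}$ for some $P$. In that case $\alpha_n$
is generically bijective, and its cokernel has length
\begin{equation}\label{length}
\deg F^e_*L^n=\chi(L^n)+q(g-1)=qg.
\end{equation}
This proves (3).
\end{proof}

We can now answer the question at the end of \cite[Section 4]{HSY}.

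\begin{crl}
Fix a smooth projective curve $E$ of genus $g\ge1$. There are infinitely many
$d$ such that a general cone of degree $d$ over $E$ has
$\FB_e(X)\not\cong\widetilde X$ for some $e\ge1$. On the other hand, for all
$d$ in a set of natural density one, every cone of degree $d$ over $E$ has
$\FB_e(X)\cong\widetilde X$ for all $e\ge1$.
\end{crl}

\begin{proof}
For the first assertion take $d=p^e+g-1$ with $e$ large. For the second, let
$\ell$ be a prime with $\ell\equiv-1$ modulo $8p\,(2g-2)!$. By quadratic
reciprocity, $p$ and $1,\dots,2g-2$ are non-zero squares modulo $\ell$, and
$-1$ is not a square. So $\ell$ divides no $p^e+j$ with $0\le j\le2g-2$. As
$\ell>2g$, Theorem \ref{cone}(2) applies to every multiple $d$ of $\ell$ and
every $e\ge1$. The sum of $1/\ell$ over these primes diverges by Dirichlet's
theorem, so their multiples have density one.
\end{proof}

For ordinary curves, unboundedness requires no generality of $L$.

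\begin{thm}\label{ordinary}
Suppose that $E$ is ordinary or has genus one, and that $d\ge2$ divides
$p^e+g-1$ for infinitely many $e$. Then every cone of degree $d$ over $E$ has
an unbounded F-blowup sequence.
\end{thm}

\begin{proof}
The divisibility holds on an infinite arithmetic progression $\Lambda$ of
exponents, say with difference $r$. Choose $H$ with $H^d\cong L$. In
$J=\Pic^0E$ consider the curve $C=\{H(-P)\mid P\in E\}$ and the divisor
$\Theta=\{M\mid h^0(M\otimes H^{g-1})>0\}$. If $nd=q+g-1$, then
$L^n(-qP)=H(-P)^q\otimes H^{g-1}$.

\medskip\noindent\textbf{Claim.}
$[p^e]C\not\subset\Theta$ for infinitely many $e\in\Lambda$.

\medskip
For $g=1$ this is clear. For ordinary $E$ we use a standard degree count;
see \cite{PR} for much more general results on invariant subvarieties.
The closure of $\bigcup_{e\in\Lambda,\,e\ge e_0}[p^e]C$ is independent of
$e_0\gg0$. The map $[p^r]$ sends it onto itself and so permutes its
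components. Hence some component $V$ contains a curve $[p^e]C$ and satisfies
$[\mu]V=V$ for arbitrarily large powers $\mu$ of $p$.

Let $B$ be the largest abelian subvariety that stabilizes $V$. The image
$\overline V\subset J/B$ has a finite stabilizer; put
$\delta=\dim\overline V$. Intersecting with a symmetric ample class shows
that $[\mu]\colon\overline V\to\overline V$ has degree $\mu^{2\delta}$. Since
$J/B$ is ordinary, $[\mu]$ is a Frobenius morphism followed by an \'etale
isogeny. So the separable degree on $\overline V$ is $\mu^\delta$. But two
points of a general fiber differ by an element of the stabilizer, because
each of the finitely many other $\mu$-torsion points $\tau$ has
$\overline V\cap(\overline V+\tau)\ne\overline V$. As $\mu$ is arbitrarily
large, $\delta=0$. Thus $B$ contains $[p^e](C-C)$, which generates $J$. So
$V=J$, and the claim follows.

For large $e$ as in the claim, the summand $\Q_n$ of $\T_e$ has length $qg$,
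by \eqref{length}. At each point $P$ it is a sum of $h^0(L^n(-qP))\le g$
cyclic modules. Hence infinitely many pairs $(P,a)$ occur among the summands
$\cO_{E,P}/(u^a)$ as $e$ varies. By Theorem \ref{structure}, each pair gives
a curve that appears on some $\FB_e(X)$. Its valuation is centered at $P$ and
has the values $a$ and $1$ on $t$ and $u$. These valuations are distinct.
\end{proof}

\begin{crl}\label{lc}
The F-blowup sequence of a log canonical surface singularity is unbounded if
and only if the singularity is a cusp, or is simple elliptic with $-E^2=p^s$
for some $s\ge0$.
\end{crl}

\begin{proof}
Such a singularity is rational, simple elliptic, or a cusp
\cite[Section 3.3]{K}. In the rational case the minimal resolution dominates
all F-blowups \cite[Proposition 3.2]{HSY}. For a cusp, apply
Corollary \ref{cycle}(1).

The simple elliptic case is known \cite{HSY,H2}, and can also be read off as
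follows. The singularity is a cone \cite{Hi}, so for $d\ge2$ we can use
Theorems \ref{cone}(2) and \ref{ordinary}. For $d=1$, the normalized F-blowup
is the blowup of $\widetilde X$ at $q-1$ distinct points or at $(t,u^{q-1})$
\cite[Theorems 4.5 and 4.13]{HSY}. In both cases infinitely many curves
appear.
\end{proof}

We close with two examples that show the limits of these results.

\begin{exa}\label{special}
Let $p=5$, let $E$ be the genus two curve $y^2=x^5-x$, and let
$L=\omega_E=\cO_E(2P_\infty)$. For $P=(a,b)$ with $b\ne0$, the function
$b^5y+(x-a^5)^3$ vanishes at $P$ but not at $(a,-b)$. Its norm to $k(x)$ is
\[
(x-a^5)^6-b^{10}(x^5-x)=(x-a)^5(x-a^{25}).
\]
So $|6P_\infty-5P|\ne\emptyset$, and by semicontinuity this holds for all $P$.
Thus multiplication by $5$ preserves the symmetric curve
$\{P-P_\infty\}\subset\Pic^0E$. Consequently $h^0(L^{(q+1)/2}(-qP))=1$ for all
$P$ and $q$. By Theorem \ref{cone}(1), the cone has
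$\FB_e(X)\cong\widetilde X$ for every $e\ge1$.

The canonical cone over an ordinary curve of genus two in characteristic five
has the same weighted dual graph. Its F-blowup sequence is unbounded by
Theorem \ref{ordinary}. So the graph and the characteristic do not determine
boundedness, and the hypothesis on $E$ in that theorem cannot be omitted.
\end{exa}

\begin{exa}\label{small}
Let $E$ be hyperelliptic, let $L$ be its pencil of degree two, with basis
$x_0,x_1$, and suppose that $2q\le g+2$. Then $H^0(L^n)$ consists of the forms
of degree $n$ in $x_0,x_1$ for $n\le2q-2$. Let $P$ be a general point. For
$n\ge q-1$ the forms of degree $n$ surject onto $L^n|_{qP}$, so
$\F_{q-1}\subset\A$ at $P$. Hence $I_e(P)$ contains $(x_0^q,x_1^q)+R_{2q-1}$.
This ideal has colength $q^2$, so it equals $I_e(P)$. Therefore $E$ does not
appear on $\FB_e(X)$. For $d=2$, a lower bound on $q$ that is linear in $g$,
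as in \eqref{H}, is thus unavoidable.
\end{exa}

\noindent{\bf Question.}
Which non-rational surface singularities whose dual graph is a tree have a
bounded F-blowup sequence?

\end{document}
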